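# The meromorphic tensor equivalence for Yangians and quantum loop algebras, by Poisson summation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gautam and Toledano Laredo proved that their functor from modules over the Yangian to modules over the quantum loop algebra is a meromorphic tensor functor, and that it is braided when $|q|\ne1$. The second statement is a Kohno–Drinfeld theorem for the abelian $q$KZ equations. We give a short proof of both. The logarithm of the abelian $R$-matrix of the Yangian is the integral of an explicit function over a half-line. That of the quantum loop algebra is the sum of the same function over the integer points. The Kohno–Drinfeld theorem is then the Poisson summation formula.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra. Put $\iota=\sqrt{-1}$, fix $\hbar\in\mathbb C\setminus\mathbb Q$, and set $q=e^{\pi\iota\hbar}$. Write $Y=Y_\hbar(\mathfrak g)$ and $U=U_q(L\mathfrak g)$.

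**Known results.** Gautam and Toledano Laredo constructed a functor $\Gamma$ from non-congruent $Y$-modules to $U$-modules, which restricts to an equivalence of abelian categories [GT2]. The main theorems of [GT3, §§2.6, 2.12] give $\Gamma$ a meromorphic tensor structure for the Drinfeld tensor products. For $|q|\neq1$, they also identify the monodromy of the abelian $q$KZ equations with the abelian $R$-matrix of $U$. The Yangian $R$-matrix has since been studied further in [GTW, AGW]. I know of no proof of these two theorems other than the original one.

**What is new.** The theorem below is that of [GT3], for every $\mathfrak g$ and with no semisimplicity assumption on modules. The proof is new. We define one operator-valued function $k(w)$, and obtain the Yangian $R$-matrices, the $q$KZ solutions and the tensor structure as explicit Laplace integrals. If $|q|<1$ and $F(t)=-2\pi\iota\,k(-2\pi\iota t)e^{2\pi\iota st}$, the $R$-matrices of $Y$ and $U$ are

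$$R^+(s)=\exp\int_0^\infty F(t)\,dt,\qquad \mathscr R^0(e^{2\pi\iota s})=\exp\Big(\tfrac12F(0)+\sum_{n\ge1}F(n)\Big).$$

This removes four parts of the original proof:

- matrix logarithms on cut planes, and the existence theory of difference equations (§§5.4, 5.8, 7.2);
- the second, parallel construction of an $R$-matrix for $U$ by $q$-difference equations (§§8.3–8.9);
- the comparison of the two constructions through a further difference equation, with a separate calculation of the constant term (§§9.1–9.3);
- the tables of inverse $q$-Cartan matrices, computer-generated in type $E$ (Appendix A). Our only case check consists of four tridiagonal determinants.

**Sources of ideas.** The Borel transforms $h_i$, their commutation relation and a formal version of Lemma 2(iii) come from [GT1], which builds on [L]. The use of the inverse $q$-Cartan matrix goes back to [KT]. Laplace integrals for $R$-matrices appear in [KLP] for $\mathfrak{sl}_2$ and in [AGW] for affine Yangians. Our $k$ is the Borel transform of the formal series $\log\mathcal R^0$ of [GTW]. Lemma 4, the last step of §6 and §8 are shortened forms of arguments in [GT3], and are proved here in full.

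**Inputs.** No result of [GT3] is used. We use the facts from [GT2, H, L] stated in §2, Watson's lemma, and Dirichlet's theorem on Fourier series.

## 2. Setting and statement

All modules are finite-dimensional, and $U$-modules are of type 1. Normalise short roots to have squared length 2. Put $b_{ij}=(\alpha_i,\alpha_j)$, $d_i=b_{ii}/2$ and $q_i=q^{d_i}$. Define the symmetric matrices

$$B=(b_{ij}),\qquad M(T)=(T^{b_{ij}}-T^{-b_{ij}}).$$

Note that $M(T^{-1})=-M(T)$. Write $M(T)^{-1}=\sum_n\kappa(n)T^{-n}$ for the expansion at $T=\infty$. The symbol $\oint$ includes the factor $1/2\pi\iota$.

### 2.1. Currents

On a $Y$-module $V$, the series

$$\xi_i(u)=1+\hbar\sum_{r\ge0}\xi_{i,r}u^{-r-1},\qquad x_i^\pm(u)=\hbar\sum_{r\ge0}x^\pm_{i,r}u^{-r-1}$$

are rational functions [GT2, Prop. 3.6]. Let $\operatorname{sp}(V)$ be the set of poles of all $\xi_i^{\pm1}$ and $x_i^\pm$. The module $V(s)$ is obtained by replacing $u$ with $u-s$.

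The *current* $\mathbf x(u)$ of a rational function $x(u)$ is the functional

$$f\longmapsto\int f\,\mathbf x:=\sum_{a\text{ a pole of }x}\operatorname{Res}_{u=a}f(u)x(u).$$

It is a finite sum of derivatives of delta functions with operator coefficients. It is therefore determined by its values on polynomials, and it can be multiplied by any operator-valued function holomorphic near its support. We have $\int u^r\mathbf x_i^\pm=\hbar x_{i,r}^\pm$.

Drinfeld's relations for $Y$, other than the Serre relations, say that the $\xi_{i,r}$ commute and that, with $a=\hbar b_{ij}/2$,

$$(v-u\mp a)\,y(v)\,\mathbf x_j^\pm(u)=(v-u\pm a)\,\mathbf x_j^\pm(u)\,y(v)\qquad(y=\xi_i\text{ or }\mathbf x_i^\pm),\tag{1}$$

$$[\mathbf x_i^+(v),\mathbf x_j^-(u)]=\hbar\,\delta_{ij}\,\delta(v-u)\,\boldsymbol\xi_i(u).\tag{2}$$

Here $\delta(v-u)\boldsymbol\xi_i(u)$ sends $f(v,u)$ to $\int f(u,u)\boldsymbol\xi_i$. On a finite-dimensional space the Serre relations follow from the others ([L, Lemma 1.9] and [GT2, Prop. 2.7]).

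Operators built from the $\xi_{i,r}$, on any tensor product, commute with one another. We use this without comment. One such operator is the Cartan part of the Casimir tensor,

$$\Omega=\sum_{i,j}(B^{-1})_{ij}\,\xi_{i,0}\otimes\xi_{j,0}.$$

### 2.2. The functor

A module $V$ is *non-congruent* if, for each $i$ and each sign, no two poles of $x_i^\pm$ differ by a nonzero integer. Define the meromorphic functions

$$g_i^\pm(u)=\lim_{N\to\infty}N^{\mp\hbar\xi_{i,0}}\prod_{m=1}^N\xi_i(u\pm m),\qquad\psi_i=g_i^+\xi_i\,g_i^-.\tag{3}$$

For non-congruent $V$, the function $g_i^\pm$ is holomorphic at the poles of $x_i^\pm$. Put $\mathbf X_i^\pm=c_i^\pm g_i^\pm\mathbf x_i^\pm$. For suitable constants $c_i^\pm$, independent of $V$, the formulas

$$\Psi_i(e^{2\pi\iota u})=\psi_i(u),\qquad\mathcal X^\pm_{i,n}=\int e^{2\pi\iota nu}\,\mathbf X_i^\pm\tag{4}$$

define a $U$-module $\Gamma(V)$ on the space $V$ [GT2, Thm. 5.4]. The function $\Psi_i(z)$ is rational. Its expansions at $z=\infty$ and $z=0$ are

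$$\sum_{n\ge0}\Psi^\pm_{i,\pm n}z^{\mp n}=\Psi_{i,0}^\pm\exp\Big(\pm(q_i-q_i^{-1})\sum_{n\ge1}H_{i,\pm n}z^{\mp n}\Big).$$

We have $\Gamma(V(s))=\Gamma(V)(\zeta)$, where $\mathcal V(\zeta)$ is the twist of $\mathcal V$ by $z\mapsto z/\zeta$. Here and throughout, $\zeta=e^{2\pi\iota s}$.

Let $\Pi$ be a set of representatives of $\mathbb C/\mathbb Z$ stable under translation by $\pm\hbar/2$. Then $\Gamma$ is an equivalence from the modules with $\operatorname{sp}(V)\subset\Pi$ to all $U$-modules [GT2, Thm. 6.3].

### 2.3. The Drinfeld tensor products

For $Y$-modules $V_1,V_2$, put $D=\operatorname{sp}(V_2)-\operatorname{sp}(V_1)$. When the index $i$ is fixed we drop it, and write

$$y_{(1)}(u)=y(u-s)\otimes1,\qquad y_{(2)}(u)=1\otimes y(u).$$

For $s\notin D$, the module $V_1\otimes_sV_2$ of [GT3, §4.5] is defined by

$$\xi=\xi_{(1)}\xi_{(2)},\qquad\mathbf x^+=\mathbf x^+_{(1)}+\xi_{(1)}\mathbf x^+_{(2)},\qquad\mathbf x^-=\xi_{(2)}\mathbf x^-_{(1)}+\mathbf x^-_{(2)}.\tag{5}$$

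We check in §8 that this is a module and that the product is associative. If $V_1,V_2$ are non-congruent and $s\notin D+\mathbb Z$, the supports in (5) show that $V_1\otimes_sV_2$ is non-congruent.

Hernandez's product $\mathcal V_1\otimes_\zeta\mathcal V_2$ of $U$-modules is associative and rational in $\zeta$ [H]. It is given by $\Psi_i(z)\mapsto\Psi_i(z/\zeta)\otimes\Psi_i(z)$ and the following expansions at $\zeta=\infty$:

$$\mathcal X^+_{i,n}\mapsto\zeta^n\mathcal X^+_{i,n}\otimes1+\sum_{r\ge0}\zeta^{-r}\Psi^-_{i,-r}\otimes\mathcal X^+_{i,n+r},$$

$$\mathcal X^-_{i,n}\mapsto\sum_{r\ge0}\zeta^{n-r}\mathcal X^-_{i,n-r}\otimes\Psi^+_{i,r}+1\otimes\mathcal X^-_{i,n}.$$

Substitute (4) and sum the series for large $|\zeta|$. We find that $U$ acts on $\Gamma(V_1)\otimes_\zeta\Gamma(V_2)$ by (4), with

$$\psi=\psi_{(1)}\psi_{(2)},\qquad\mathbf X^+=\mathbf X^+_{(1)}+\psi_{(1)}\mathbf X^+_{(2)},\qquad\mathbf X^-=\psi_{(2)}\mathbf X^-_{(1)}+\mathbf X^-_{(2)}.\tag{6}$$

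By rationality, this holds for all $s\notin D+\mathbb Z$.

### 2.4. The theorem

Let $\mathsf P$ be the flip of tensor factors. For a family of operators $A_{V_1,V_2}$, put $A_{21}=\mathsf P A_{V_2,V_1}\mathsf P$. The abelian part of the universal $R$-matrix of $U$ is the formal series ([D], in the normalisation of [GT3, §8.3])

$$\mathscr R^0(\zeta)=q^{-\Omega}\exp\Big(-\sum_{n\ge1}n\zeta^n\sum_{i,j}(M(q^n)^{-1})_{ij}(q_i-q_i^{-1})(q_j-q_j^{-1})H_{i,n}\otimes H_{j,-n}\Big).\tag{7}$$

Here $q^{-\Omega}$ acts on vectors of weights $\lambda,\mu$ by $e^{-\pi\iota\hbar(\lambda,\mu)}$. For a sign $\varepsilon$, let $\mathscr R^\varepsilon(\zeta)$ be $\mathscr R^0(\zeta)$ if $|q|^\varepsilon<1$, and $\mathscr R^0_{21}(\zeta^{-1})^{-1}$ if $|q|^\varepsilon>1$.

**Theorem.** *Let $\varepsilon,\eta\in\{\pm1\}$ and $\Lambda^\varepsilon=D-\frac{\varepsilon\hbar}2\{n:\kappa(n)\ne0\}$.*

**(a) Braiding.** *There are meromorphic functions $R^\varepsilon=R^\varepsilon_{V_1,V_2}:\mathbb C\to GL(V_1\otimes V_2)$, natural in the $Y$-modules $V_1,V_2$, which coincide with the abelian $R$-matrices of* [GT3]. *The poles of $(R^\varepsilon)^{\pm1}$ lie in $\Lambda^\varepsilon$. The map $\mathsf PR^\varepsilon(s):V_1\otimes_sV_2\to(V_2\otimes_{-s}V_1)(s)$ is an intertwiner, and*

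$$\begin{aligned}R^\varepsilon_{V_1\otimes_{s_1}V_2,V_3}(s_2)&=R^\varepsilon_{13}(s_1+s_2)R^\varepsilon_{23}(s_2),\\ R^\varepsilon_{V_1,V_2\otimes_{s_2}V_3}(s_1+s_2)&=R^\varepsilon_{13}(s_1+s_2)R^\varepsilon_{12}(s_1),\end{aligned}\tag{8}$$

$$R^\varepsilon(s)\,R^{-\varepsilon}_{21}(-s)=1.\tag{9}$$

**(b) Canonical solutions.** *If $\eta\varepsilon\hbar\notin\mathbb R_{<0}$, the abelian $q$KZ equation*

$$\Phi(s+1)=R^\varepsilon(s)\Phi(s)\tag{10}$$

*has a unique meromorphic solution $\Phi^\varepsilon_\eta$ with an asymptotic expansion $(1+\sum_{r\ge1}a_rs^{-r})(\eta s)^{\hbar\Omega}$ in all closed sectors outside the cone $\mathbb R_{\le0}\eta+\mathbb R_{\le0}\varepsilon\hbar$. The poles of $(\Phi_+^\varepsilon)^{\pm1}$ lie in $\Lambda^\varepsilon-\mathbb Z_{\ge0}$, and those of $(\Phi_-^\varepsilon)^{\pm1}$ lie in $\Lambda^\varepsilon+\mathbb Z_{>0}$.*

**(c) Tensor structure.** *Choose $\varepsilon$ with $\varepsilon\hbar\notin\mathbb R_{<0}$, and put $J^\varepsilon(s)=\Phi_+^\varepsilon(s+1)^{-1}$. For non-congruent modules,*

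$$J^\varepsilon_{V_1,V_2}(s):\Gamma(V_1)\otimes_\zeta\Gamma(V_2)\longrightarrow\Gamma(V_1\otimes_sV_2)$$

*is a natural isomorphism of $U$-modules at every $s\notin D+\mathbb Z$ that is not a pole of $(J^\varepsilon)^{\pm1}$. Moreover,*

$$J^\varepsilon_{V_1\otimes_{s_1}V_2,V_3}(s_2)\,J^\varepsilon_{12}(s_1)=J^\varepsilon_{V_1,V_2\otimes_{s_2}V_3}(s_1+s_2)\,J^\varepsilon_{23}(s_2).\tag{11}$$

**(d) Kohno–Drinfeld theorem.** *Let $|q|\ne1$. On any two $U$-modules, (7) converges near $0$ and extends meromorphically to $\mathbb C$. The $\mathscr R^\varepsilon$ are meromorphic braidings for $\otimes_\zeta$. For non-congruent $V_1,V_2$, on $\Gamma(V_1)\otimes\Gamma(V_2)$ we have*

$$\Phi^\varepsilon_+(s)^{-1}\Phi^\varepsilon_-(s)=\mathscr R^\varepsilon(\zeta),\tag{12}$$

$$\mathsf P\mathscr R^\varepsilon(\zeta)=J^{-\varepsilon}_{V_2,V_1}(-s)^{-1}\circ\mathsf PR^\varepsilon(s)\circ J^\varepsilon_{V_1,V_2}(s).\tag{13}$$

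**(e) Several points.** *Let $|q|\neq1$, and let $V_1,\dots,V_n$ be non-congruent. For $\sigma\in\mathfrak S_n$ and $i<j$, let $\sigma_{ij}$ be the sign of $\sigma^{-1}(j)-\sigma^{-1}(i)$. The system*

$$\Phi(\underline s+e_i)=\prod_{j<i}R^\varepsilon_{ji}(s_j-s_i-1)^{-1}\prod_{j>i}R^\varepsilon_{ij}(s_i-s_j)\;\Phi(\underline s)$$

*has a unique meromorphic solution $\Phi_\sigma$ that commutes with all $\Omega_{ij}$ and satisfies*

$$\Phi_\sigma=(1+o(1))\prod_{i<j}\big(\sigma_{ij}(s_i-s_j)\big)^{\hbar\Omega_{ij}}$$

*as each $s_i-s_j\to\infty$ in a sector as in* (b) *with $\eta=\sigma_{ij}$. For all $\sigma,\tau\in\mathfrak S_n$,*

$$\Phi_\sigma^{-1}\Phi_\tau=\prod_{i<j}\mathscr R^\varepsilon_{ij}(\zeta_i/\zeta_j)^{(\sigma_{ij}-\tau_{ij})/2}.\tag{14}$$

Parts (c) and (d), with the equivalence in §2.2, are the equivalence of meromorphic braided tensor categories of [GT3]. The formula in [GT3, §9.6] is the case of (14) in which only the pair $(i,i+1)$ changes order. In general, each reversed pair contributes a factor.

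## 3. Laplace transforms

Let $S$ be an open convex sector with vertex $0$. Call a matrix-valued function $f$ *admissible on $S$* if it is holomorphic on $S$ and near $0$, and satisfies a bound $\|f(w)\|\le Ce^{c|w|}$ on each closed subsector. For a ray $\mathbb R_{>0}e^{\iota\theta}\subset S$, put

$$\mathcal Lf(s)=\int_0^{\infty e^{\iota\theta}}f(w)e^{-sw}\,dw,\qquad\operatorname{Re}(se^{\iota\theta})\gg0.$$

By Cauchy's theorem, two rays in $S$ give the same value on the intersection of their half-planes. Watson's lemma [O, Ch. 4] says that

$$\mathcal Lf(s)\sim\sum_{r\ge0}f^{(r)}(0)s^{-r-1}$$

in every closed subsector of $\{s:\operatorname{Re}(sw)>0\text{ for some }w\in S\}$. Multiplying $f$ by $e^{-pw}$ replaces $s$ by $s+p$. Termwise integration gives

$$\mathcal L\Big[\frac{1-e^{pw}}w\Big](s)=\log\Big(1-\frac ps\Big).\tag{15}$$

**Lemma 1 (Poisson summation on a half-line).** *Let $f$ be admissible on a sector containing the ray $\pm\iota\mathbb R_{>0}$. Then, for $\mp\operatorname{Im}s\gg0$,*

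$$\lim_{N\to\infty}\sum_{|m|\le N}\mathcal Lf(s+m)=\pm2\pi\iota\Big(\tfrac12f(0)+\sum_{n\ge1}f(\pm2\pi\iota n)\,\zeta^{\mp n}\Big).$$

*Proof.* Put $F(t)=\pm2\pi\iota f(\pm2\pi\iota t)e^{\mp2\pi\iota st}$, so that $\mathcal Lf(s+m)=\int_0^\infty F(t)e^{\mp2\pi\iota mt}dt$. The function $F$ decays exponentially, and by Cauchy's estimates so does $F'$. Hence $G(t)=\sum_{n\ge0}F(t+n)$ is $C^1$ on $[0,1]$, and the $\mathcal Lf(s+m)$ are its Fourier coefficients. By Dirichlet's theorem, their symmetric partial sums tend to

$$\tfrac12\big(G(0)+G(1)\big)=\tfrac12F(0)+\sum_{n\ge1}F(n).\qquad\square$$

## 4. The kernel

On a $Y$-module, the function $t_i(u)=\log\xi_i(u)=\hbar\sum_{r\geq0} t_{i,r}u^{-r-1}$ is holomorphic near $\infty$. Its Borel transform is

$$h_i(w)=\hbar\sum_{r\ge0}t_{i,r}\frac{w^r}{r!}=\oint e^{wu}t_i(u)\,du=-\frac1w\oint e^{wu}t_i'(u)\,du,$$

where the integrals are over a large circle. It is entire of exponential type and commutes with module maps. We have $h_i(0)=\hbar\xi_{i,0}$, and $\mathcal Lh_i=t_i$ along every ray.

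**Lemma 2.**

(i) $[h_i(w),\mathbf x_j^\pm(u)]=\pm w^{-1}M_{ij}(e^{\hbar w/2})\,e^{wu}\,\mathbf x_j^\pm(u)$.

(ii) *On $V_1\otimes_sV_2$, the operator $h_i(w)$ equals $e^{sw}h_i(w)\otimes1+1\otimes h_i(w)$.*

(iii) *On $\Gamma(V)$, we have $(q_i-q_i^{-1})H_{i,n}=2\pi\iota\,h_i(2\pi\iota n)$ for $n\ne0$.*

*Proof.* (i) For large $v$, relation (1) says that $\operatorname{Ad}\xi_i(v)$ multiplies $\mathbf x_j^\pm(u)$ by the scalar function $\big(\frac{v-u+a}{v-u-a}\big)^{\pm1}$. So $\operatorname{ad}t_i(v)=\log\operatorname{Ad}\xi_i(v)$ multiplies it by $\pm\log\frac{v-u+a}{v-u-a}$. Take Borel transforms in $v$, using (15).

(ii) By (5), $t_i(u)$ acts as $t_i(u-s)\otimes1+1\otimes t_i(u)$.

(iii) By (3), $\psi_i(u)=\lim_N\prod_{|m|\le N}\xi_i(u+m)$. Apply Lemma 1 to $h_i$ and exponentiate. For small $|z^{\mp1}|$ we get

$$\Psi_i(z)=e^{\pm\pi\iota\hbar\xi_{i,0}}\exp\Big(\pm2\pi\iota\sum_{n\ge1}h_i(\pm2\pi\iota n)z^{\mp n}\Big).\qquad\square$$

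**Lemma 3.** *The matrix $M(T)$ is invertible for $|T|>1$. The matrices $\kappa(n)$ have integer entries and vanish for $n\le0$.*

*Proof.* We have

$$T^{-d_i}M_{ij}(T)\,T^{-d_j}=T^{-|\alpha_i-\alpha_j|^2/2}-T^{-|\alpha_i+\alpha_j|^2/2}\in\delta_{ij}+T^{-1}\mathbb Z[T^{-1}].$$

Inverting by a geometric series proves the second assertion.

For the first, we may assume that $\mathfrak g$ is simple. Write $\{n\}=T^n+T^{-n}$, and divide row $i$ by $T^{d_i}-T^{-d_i}$. The diagonal entries become $\{d_i\}$. For adjacent $i,j$ the entry becomes $-1$, unless $\alpha_i$ is shorter than $\alpha_j$. In that case it is $-\{1\}$ for a double edge and $-\{2\}-1$ for a triple edge.

In types $ADE$ the resulting matrix is $\{1\}-E$, where $E$ is the adjacency matrix. The eigenvalues of $E$ lie in $(-2,2)$, because $2\pm E$ are positive definite. In the other types the matrix is tridiagonal. Expanding with $\{m\}\{n\}=\{m+n\}+\{m-n\}$ gives the determinants

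$$B_n:\ \{2n-1\},\qquad C_n:\ \{n+1\},\qquad F_4:\ \{6\}-1,\qquad G_2:\ \{4\}-1.$$

In every case the determinant is a product of factors $\{m\}-c$ with $-2<c<2$. Such factors vanish only on the unit circle. $\square$

Define the **kernel**

$$k(w)=w\sum_{i,j}\big(M(e^{\hbar w/2})^{-1}\big)_{ij}\,h_i(-w)\otimes h_j(w)\ \in\operatorname{End}(V_1\otimes V_2).\tag{16}$$

Since $M(e^{\hbar w/2})=\hbar wB+O(w^3)$, it is holomorphic at $0$, with $k(0)=\hbar\Omega$. By Lemma 3, it is admissible on both half-planes

$$S_\varepsilon=\{w:\operatorname{Re}(\varepsilon\hbar w)>0\}.$$

Clearly $k_{21}(w)=k(-w)$. By Lemma 2(i), the matrix $M^{-1}$ cancels in commutators:

$$\begin{aligned}[k(w),\mathbf x_i^\pm(u)\otimes1]&=\pm\,\mathbf x_i^\pm(u)\otimes e^{-wu}h_i(w),\\ [k(w),1\otimes\mathbf x_i^\pm(u)]&=\pm\,e^{wu}h_i(-w)\otimes\mathbf x_i^\pm(u).\end{aligned}\tag{17}$$

## 5. The Yangian $R$-matrix: proof of (a)

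Define

$$R^\varepsilon(s)=\exp\mathcal Lk(s),\quad\text{integrating along any ray in }S_\varepsilon.\tag{18}$$

This is natural in $V_1,V_2$, because the $h_i$ are.

### 5.1. Meromorphic continuation

Put $k_{ij}(w)=w\,h_i(-w)\otimes h_j(w)$.

**Lemma 4.** *The function $Q_{ij}=\exp\mathcal Lk_{ij}$ is rational, and the poles of $Q_{ij}^{\pm1}$ lie in $D$.*

*Proof.* Split each module $V$ into joint generalised eigenspaces of all the $\xi_{i,r}$, and make these operators upper triangular. On one such space, $\xi_i=\lambda e^\nu$. Here $\lambda$ is a scalar rational function, and $\nu$ is rational and strictly upper triangular, since the logarithm of a unipotent matrix is a finite sum. The poles of $\lambda^{\pm1}$ and $\nu$ lie in $\operatorname{sp}(V)$. Taking residues,

$$wh_i(w)=-\oint e^{wu}\frac{\lambda'}\lambda\,du+w\oint e^{wu}\nu\,du=\sum_{a\in\operatorname{sp}(V)}e^{aw}\big(n_a+wP_a(w)\big),$$

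with integers $n_a$ and strictly upper triangular polynomials $P_a$.

Multiplying two such expressions shows that $wk_{ij}(w)$ has the same form, with $a$ now ranging over $D$. Use $n_a,P_a$ for its coefficients. Setting $w=0$ gives $\sum n_a=0$. So (15) yields

$$Q_{ij}(s)=\prod_{a\in D}(s-a)^{-n_a}\cdot\exp\sum_{a\in D}(\mathcal LP_a)(s-a).$$

Each $(\mathcal LP_a)(s-a)$ is a strictly upper triangular polynomial in $(s-a)^{-1}$, so the exponential is a finite sum. $\square$

Now integrate along the ray $\varepsilon\hbar w>0$. By Lemma 3,

$$k(w)=\varepsilon\sum_{n<N}\sum_{i,j}\kappa_{ij}(n)\,e^{-\varepsilon n\hbar w/2}k_{ij}(w)+\rho_N(w).$$

The remainder $\rho_N$ is holomorphic at $0$. On the ray it is $O(e^{(c-N/2)|\hbar w|})$, with $c$ independent of $N$. Therefore

$$R^\varepsilon(s)=\prod_{n<N}\prod_{i,j}Q_{ij}\big(s+\tfrac{\varepsilon n\hbar}2\big)^{\varepsilon\kappa_{ij}(n)}\cdot\exp\mathcal L\rho_N(s).$$

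The exponents are integers, and the last factor is holomorphic and invertible for $\operatorname{Re}(s/\varepsilon\hbar)>c-N/2$. Since $N$ is arbitrary, $(R^\varepsilon)^{\pm1}$ is meromorphic on $\mathbb C$, with poles in $\Lambda^\varepsilon$.

### 5.2. Agreement with the original definition

The definition in [GT3, §§5.5, 5.8] starts from an integer $l>0$ for which

$$(T^l-T^{-l})M(T)^{-1}=\sum_rc^{(r)}T^r$$

is a Laurent polynomial. Necessarily $c^{(r)}=c^{(-r)}$. One then forms

$$\mathcal A(s)=\exp\Big(-\sum_{i,j,r}c_{ij}^{(r)}\oint t_i'(v)\otimes t_j\big(v+s+\tfrac{(l+r)\hbar}2\big)\,dv\Big),$$

continued from large $s$. The two $R$-matrices are defined as $\prod_{n\ge0}\mathcal A(s+nl\hbar)^{-1}$ and $\prod_{n\ge1}\mathcal A(s-nl\hbar)$.

Since $wh_i(-w)=\oint e^{-wv}t_i'(v)\,dv$, we have $\mathcal Lk_{ij}(s)=\oint t_i'(v)\otimes t_j(v+s)\,dv$. Also

$$(e^{-l\hbar w}-1)\,k(w)=-\sum_{i,j,r}c_{ij}^{(r)}e^{-(l+r)\hbar w/2}k_{ij}(w).$$

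Hence $R^\varepsilon(s+l\hbar)=\mathcal A(s)R^\varepsilon(s)$. Iterate this and use $R^\varepsilon(s+\varepsilon nl\hbar)\to1$. It follows that the two products converge to $R^+$ and $R^-$.

Finally, $\kappa(n)\ne0$ forces $n\in l+r+2l\mathbb Z_{\ge0}$ for some $r$ with $c^{(r)}\ne0$. So our bounds on poles imply those of [GT3, §§5.9, 7.3].

### 5.3. The braiding properties

Apply $\mathcal L$ to (17). The transforms of $e^{-wu}h_i(w)$ and $e^{wu}h_i(-w)$ are $t_i(u+s)$ and $-t_i(u-s)$. These commute with $\mathcal Lk$, so exponentiation gives

$$\begin{aligned}\operatorname{Ad}R^\varepsilon(s)\,\big(\mathbf x_i^\pm(u)\otimes1\big)&=\mathbf x_i^\pm(u)\otimes\xi_i(u+s)^{\pm1},\\ \operatorname{Ad}R^\varepsilon(s)\,\big(1\otimes\mathbf x_i^\pm(u)\big)&=\xi_i(u-s)^{\mp1}\otimes\mathbf x_i^\pm(u).\end{aligned}\tag{19}$$

This holds first in a half-plane, and then identically in $s$ by continuation. Thus $\operatorname{Ad}R^\varepsilon(s)$ fixes $\xi$ and sends the two currents in (5) to

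$$\xi_{(2)}\mathbf x^+_{(1)}+\mathbf x^+_{(2)},\qquad\mathbf x^-_{(1)}+\xi_{(1)}\mathbf x^-_{(2)}.$$

This is (5) with the factors exchanged, which proves the intertwining property.

By Lemma 2(ii), the kernels for the pairs $(V_1\otimes_{s_1}V_2,V_3)$ and $(V_1,V_2\otimes_{s_2}V_3)$ are

$$e^{-s_1w}k_{V_1,V_3}+k_{V_2,V_3}\qquad\text{and}\qquad k_{V_1,V_3}+e^{s_2w}k_{V_1,V_2}.$$

This gives (8). The substitution $w\mapsto-w$ and the identity $k_{21}(w)=k(-w)$ give (9). $\square$

## 6. The tensor structure: proof of (b) and (c)

**Proof of (b).** The sector $S_\varepsilon\cap\{\eta\operatorname{Re}w>0\}$ is nonempty exactly when $\eta\varepsilon\hbar\notin\mathbb R_{<0}$. The function

$$\varphi(w)=\frac{\hbar\Omega}w-\frac{k(w)}{1-e^{-w}}$$

is admissible on it, because $k(0)=\hbar\Omega$. Using any ray in this sector and the principal branch of the power, put

$$\Phi_\eta^\varepsilon(s)=(\eta s)^{\hbar\Omega}\exp\mathcal L\varphi(s).$$

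We have $(e^{-w}-1)\varphi(w)=k(w)-\hbar\Omega(1-e^{-w})/w$. By (15), $\Phi_\eta^\varepsilon$ therefore satisfies (10) in a half-plane.

For any $s$, the point $s+\eta N$ lies in that half-plane when $N$ is large. So (10) continues $\Phi^\varepsilon_\eta$ meromorphically to $\mathbb C$, with poles as stated. Watson's lemma gives the asymptotic expansion.

Any other such solution is $\Phi_\eta^\varepsilon C$, with $C$ of period 1. Along $s+\eta\mathbb Z_{\geq0}$ the matrix $C$ is constant, while $(\eta s)^{\hbar\Omega}C(\eta s)^{-\hbar\Omega}$ has an expansion in powers of $1/s$ with constant term 1. The operator $\operatorname{ad}\Omega$ is diagonalisable with rational eigenvalues, and $\hbar\notin\mathbb Q$. This forces $C=1$. $\square$

Iterating (10) and using the asymptotics, we obtain

$$J^\varepsilon(s)=\lim_{N\to\infty}N^{-\hbar\Omega}\prod_{m=1}^NR^\varepsilon(s+m),\qquad\Phi_-^\varepsilon(s)=\lim_{N\to\infty}N^{\hbar\Omega}\prod_{m=1}^NR^\varepsilon(s-m).\tag{20}$$

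These are the regularised products of [GT3, §§7.1, 7.3], so our $J^\varepsilon$ and $\Phi^\varepsilon_\eta$ are the functions considered there.

**Proof of (c).** By (20), $J^\varepsilon$ is natural. It also satisfies the identities (8), since $\Omega$ is additive in each tensor factor. Hence both sides of (11) equal

$$J^\varepsilon_{12}(s_1)\,J^\varepsilon_{13}(s_1+s_2)\,J^\varepsilon_{23}(s_2).$$

By continuity, it is enough to prove the intertwining property for $s\notin(D\cup\Lambda^\varepsilon)+\mathbb Z$. By (17) at $w=0$, conjugation by $N^{-\hbar\Omega}$ multiplies $\mathbf x_i^\pm$, placed in either factor, by $N^{\mp\hbar\xi_{i,0}}$ in the other. Combine this with (19) and (20), and compare with (3). We get

$$\operatorname{Ad}J^\varepsilon(s)\,\mathbf x^\pm_{(1)}=(g^+_{(2)})^{\pm1}\mathbf x^\pm_{(1)},\qquad\operatorname{Ad}J^\varepsilon(s)\,\mathbf x^\pm_{(2)}=(g^-_{(1)})^{\mp1}\mathbf x^\pm_{(2)}.$$

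Recall that $\psi=g^+\xi g^-$. Omitting the constants $c^\pm$, the map $\operatorname{Ad}J^\varepsilon(s)$ acts on the currents (6) by

$$\begin{aligned}g^+_{(1)}\mathbf x^+_{(1)}+\psi_{(1)}g^+_{(2)}\mathbf x^+_{(2)}&\longmapsto g^+_{(1)}g^+_{(2)}\big(\mathbf x^+_{(1)}+\xi_{(1)}\mathbf x^+_{(2)}\big),\\ \psi_{(2)}g^-_{(1)}\mathbf x^-_{(1)}+g^-_{(2)}\mathbf x^-_{(2)}&\longmapsto g^-_{(1)}g^-_{(2)}\big(\xi_{(2)}\mathbf x^-_{(1)}+\mathbf x^-_{(2)}\big).\end{aligned}$$

By (3) and (5), the right-hand sides are the currents $g^\pm\mathbf x^\pm$ of $V_1\otimes_sV_2$. On both $U$-modules, $\Psi$ acts by $\psi_{(1)}\psi_{(2)}$, which commutes with $J^\varepsilon(s)$. So $J^\varepsilon(s)$ intertwines all the generators of $U$. $\square$

## 7. The Kohno–Drinfeld theorem: proof of (d) and (e)

**Proof of (d).** Since $|q|\neq1$, the number $\hbar$ is not real, and all four $\Phi^\varepsilon_\eta$ exist. By (10) and (20),

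$$\Phi^\varepsilon_+(s)^{-1}\Phi^\varepsilon_-(s)=J^\varepsilon(s)R^\varepsilon(s)\Phi_-^\varepsilon(s)=\lim_{N\to\infty}\prod_{|m|\le N}R^\varepsilon(s+m).\tag{21}$$

Suppose that $|q|^\varepsilon<1$, that is, $\operatorname{Im}(\varepsilon\hbar)>0$. Then $S_\varepsilon$ contains the ray $-\iota\mathbb R_{>0}$. Apply Lemma 1 to $k$. For $\operatorname{Im}s\gg0$, the limit (21) equals

$$\exp\Big(-\pi\iota\hbar\Omega-2\pi\iota\sum_{n\ge1}k(-2\pi\iota n)\,\zeta^n\Big).$$

By (16) and Lemma 2(iii),

$$2\pi\iota\,k(-2\pi\iota n)=n\sum_{i,j}(M(q^n)^{-1})_{ij}(q_i-q_i^{-1})(q_j-q_j^{-1})\,H_{i,n}\otimes H_{j,-n}.$$

So the limit is exactly the series (7). In particular, (7) converges near $\zeta=0$. The left side of (21) is meromorphic and 1-periodic, so it continues (7) meromorphically to $\mathbb C$. This proves (12) when $|q|^\varepsilon<1$. The other sign follows from (9) and (21). Every $U$-module is isomorphic to some $\Gamma(V)$, so convergence and continuation hold for all $U$-modules.

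By (9) and (20), $\Phi_-^\varepsilon(s)=J^{-\varepsilon}_{21}(-s)^{-1}$. Substituting this into (21) and using (12) gives (13).

The right side of (13) is a composite of intertwiners, by (a), (c) and the compatibility of $\Gamma$ with shifts. Hence

$$\mathsf P\mathscr R^\varepsilon(\zeta):\mathcal V_1\otimes_\zeta\mathcal V_2\to(\mathcal V_2\otimes_{\zeta^{-1}}\mathcal V_1)(\zeta)$$

is an intertwiner. It is natural by (7), and it inherits the multiplicative forms of (8) and (9) through (21). So $\mathscr R^\varepsilon$ is a meromorphic braiding. $\square$

**Proof of (e).** Put

$$\Phi_\sigma(\underline s)=\prod_{i<j}\Phi^\varepsilon_{\sigma_{ij}}(s_i-s_j)_{ij}.$$

The factors commute. By (b), this product solves the system and has the stated asymptotics.

The ratio of two solutions as in (e) is $\mathbb Z^n$-periodic. It tends to 1 along the sequence $\underline s-N(\sigma^{-1}(1),\dots,\sigma^{-1}(n))$ as $N\to\infty$, so it equals 1. Applying (12) to each pair $i<j$ gives (14). $\square$

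## 8. The formulas (5) define a tensor product

We include this check so that even the statement of the theorem is independent of the results of [GT3]. Replacing $V_1$ by $V_1(s)$, we may assume that $s=0$ and that $\operatorname{sp}(V_1)$ and $\operatorname{sp}(V_2)$ are disjoint. The operators $\xi_i(u)\otimes\xi_i(u)$ commute.

*Relation (1).* The form of this relation is unchanged when the two operators, together with their variables, are exchanged. Substitute (5) and expand bilinearly. For each pair of summands, the entries in one tensor factor commute, and the entries in the other satisfy (1). So (1) holds term by term.

*Relation (2).* The terms supported on $\operatorname{sp}(V_1)^2$ and $\operatorname{sp}(V_2)^2$ add up to

$$\hbar\,\delta_{ij}\,\delta(v-u)\,(\boldsymbol\xi_i\otimes\xi_i+\xi_i\otimes\boldsymbol\xi_i).$$

The last factor is the current of $\xi_i\otimes\xi_i$, as required. Of the two remaining terms, $[\mathbf x_i^+\otimes1,1\otimes\mathbf x_j^-]$ is zero. The other is

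$$Z=[\xi_i(v)\otimes\mathbf x_i^+(v),\ \mathbf x_j^-(u)\otimes\xi_j(u)]=A\otimes C-\tilde A\otimes\tilde C.$$

Here $A=\xi_i(v)\mathbf x_j^-(u)$ and $C=\mathbf x_i^+(v)\xi_j(u)$, and a tilde reverses the order of a product. By (1),

$$(v-u+a)A=(v-u-a)\tilde A,\qquad(v-u-a)C=(v-u+a)\tilde C.$$

So both $v-u+a$ and $v-u-a$ annihilate $Z$, and hence so does $v-u$. But $v-u$ does not vanish on $\operatorname{sp}(V_2)\times\operatorname{sp}(V_1)$, which contains the support of $Z$. Thus $Z=0$.

The Serre relations follow by §2.1, so (5) defines a module. The action is rational in $s$, since multiplying a current by $\xi_i(u\pm s)$ uses only finitely many derivatives of that function at fixed points.

Finally, on both $(V_1\otimes_{s_1}V_2)\otimes_{s_2}V_3$ and $V_1\otimes_{s_1+s_2}(V_2\otimes_{s_2}V_3)$, iterating (5) gives $\xi=\xi_{(1)}\xi_{(2)}\xi_{(3)}$ and

$$\mathbf x^+=\mathbf x^+_{(1)}+\xi_{(1)}\mathbf x^+_{(2)}+\xi_{(1)}\xi_{(2)}\mathbf x^+_{(3)},\qquad\mathbf x^-=\xi_{(2)}\xi_{(3)}\mathbf x^-_{(1)}+\xi_{(3)}\mathbf x^-_{(2)}+\mathbf x^-_{(3)},$$

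with the three factors shifted by $s_1+s_2$, $s_2$ and $0$. This proves associativity. $\square$
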